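\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\a{{\bf a}}
\def\z{{\bf z}}
\def\h{{\bf h}}
\def\eps{\varepsilon}

\begin{document}

\title[Optimal initial data for a flux--limited equation]{Optimal initial data for a nonlinear flux--limited equation arising in the transport of morphogens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-negative entropy solutions of the relativistic heat equation on $]0,L[$ with a constant incoming flux at $x=0$ and a homogeneous Dirichlet condition at $x=L$. Andreu, Calvo, Maz\'on and Soler proved existence and uniqueness for bounded data. We show that the solutions are in one-to-one correspondence with the pairs $(\mu,\kappa)$, where $\kappa\ge0$ measures a singularity at the corner $(t,x)=(0,L)$ and $\mu$ is a non-negative Radon measure on $[0,L[$, possibly of infinite mass, with $\int_0^L(\mu([0,x])/(L-x))^{1/2}dx<\infty$. We also prove a contraction principle and an $L^1$--$L^\infty$ estimate which is sharp for small times.
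\end{abstract}

\maketitle

\section{Introduction}

This paper determines all the non-negative solutions of the mixed problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\displaystyle\frac{\partial u}{\partial t}=(\a(u,u_x))_x & \hbox{in } Q_T=\,]0,T[\,\times\,]0,L[,\\[3mm]
-\a(u,u_x)(t,0)=\beta>0\ \hbox{ and }\ u(t,L)=0 & \hbox{for } t\in\,]0,T[,
\end{array}\right.
\end{equation}
where
$$\a(z,\xi)=\frac{\nu|z|\xi}{\sqrt{z^2+\frac{\nu^2}{c^2}\xi^2}},$$
together with the initial data that they can take. The Dirichlet condition is understood in the weak sense $\a(u,u_x)(t,L)=-cu(t,L_-)$.

The equation in \eqref{P} is the relativistic heat equation of Rosenau \cite{Ro} and Brenier \cite{Br}. Its flux is at most $cu$, so matter travels with speed at most $c$. The theory of entropy solutions for bounded data is due to Andreu, Caselles and Maz\'on \cite{ACM1,ACM2}; see the survey \cite{Survey}. The boundary conditions in \eqref{P} describe a morphogen which is secreted at one end of a tissue and absorbed at the other \cite{ACMS,Ve}.

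Andreu, Calvo, Maz\'on and Soler \cite[Theorem 1.1]{ACMS} proved that every $0\le u_0\in L^\infty(]0,L[)$ is the initial datum of a unique bounded entropy solution of \eqref{P}. For integrable data their construction gives a mild solution, which is not identified there as an entropy solution. Qualitative properties of \eqref{P} were studied in \cite{CMSV}. For the Cauchy problem on the line, regularity inside the support was obtained in \cite{CCM,CCCSS} for classes of bounded data. We are not aware of earlier results on measure data or initial traces for \eqref{P}.

The model for a complete theory is the heat equation with zero Dirichlet data. Its non-negative solutions correspond to pairs formed by an interior measure, which integrates the distance to the boundary, and a measure on the corner of the cylinder; see Widder \cite{Wi}, Hui \cite{Hui} and Hui and Chou \cite{HC}. Dahlberg and Kenig \cite{DK} found a similar pair of traces for the porous medium equation. We shall see that \eqref{P} also has a corner trace, but that its class of interior traces is different.

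By a \emph{solution} of \eqref{P} we mean a function $u\ge0$ which is an entropy solution in the sense of \cite{ACMS} on $]\tau,T[\,\times\,]0,L[$ for every $\tau>0$ (Definition \ref{defsol}). We do not assume that $u$ is bounded, and we assume nothing as $t\to0$. Let $\omega:[0,\infty[\,\to[1,\infty[$ be the increasing function given by
\begin{equation}\label{omega}
\sqrt{\omega(s)^2-1}-\arctan\sqrt{\omega(s)^2-1}=s .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $T>0$.
\begin{itemize}
\item[(i)] Every solution $u$ of \eqref{P} is bounded on $[\tau,T]\times\,]0,L[$ for all $\tau>0$ and has an initial trace $(\mu,\kappa)$. That is, there are a Radon measure $\mu\ge0$ on $[0,L[$ and a number $\kappa\in[0,\infty[$ such that
$$\lim_{t\to0}\int_0^Lu(t)\varphi\,dx=\int\varphi\,d\mu\quad\forall\,\varphi\in C_c([0,L[),\qquad \lim_{t\to0}\,t\int_0^Lu(t)\,dx=\kappa .$$
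Moreover,
\begin{equation}\label{Dini}
\int_0^L\sqrt{\frac{\mu([0,x])}{L-x}}\;dx<\infty .
\end{equation}
\item[(ii)] Conversely, for every Radon measure $\mu\ge0$ on $[0,L[$ satisfying \eqref{Dini} and every $\kappa\in[0,\infty[$, there is exactly one solution of \eqref{P} with initial trace $(\mu,\kappa)$.
\item[(iii)] If $u,\bar u$ have initial traces $(\mu,\kappa)$, $(\bar\mu,\bar\kappa)$ and $\kappa\le\bar\kappa$, then
$$\|(u(t)-\bar u(t))^+\|_1\le(\mu-\bar\mu)^+([0,L[)\qquad\forall\,t\in\,]0,T].$$
\item[(iv)] If $\mu$ is finite and $\kappa=0$, then
\begin{equation}\label{smoothmain}
\|u(t)\|_\infty\le\omega\Big(\frac{c^2t}{\nu}\Big)\Big(\frac{\mu([0,L[)}{ct}+\frac{2\beta}{c}\Big).
\end{equation}
For $\mu=\delta_0$ the two sides are asymptotically equal as $t\to0$. If $\mu=u_0\,dx$ with $u_0\in L^1(]0,L[)$, then $u(t)\to u_0$ in $L^1(]0,L[)$ as $t\to0$.
\end{itemize}
\end{theorem}

Theorem 1.1 of \cite{ACMS} concerns the case $\mu=u_0\,dx$, $u_0\in L^\infty$, $\kappa=0$. Condition \eqref{Dini} allows all finite measures and some infinite ones. For instance, $(L-x)^{-p}$ is admissible exactly when $p<2$. A datum which behaves like $(L-x)^{-2}|\log(L-x)|^{-q}$ near $L$ is admissible exactly when $q>2$, whereas the threshold for the heat equation is $q>1$. The parameter $\kappa$ is needed even for $\mu=0$: convergence to the datum in $L^1_{loc}([0,L[)$ does not determine the solution. We do not consider the reaction terms of the full biological model.

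The following formal remark explains the shape of the result; it is not used in the proofs. At small scales the equation is close to the transparent media equation $u_t=c(u\,u_x/|u_x|)_x$ of \cite{ACMM,GMP}. For that equation, a plateau of height $\kappa/(ct^2)$ on $]L-ct,L[$ loses mass at exactly the rate imposed by the Dirichlet condition. Moreover, $\int\sqrt u\,dx$ is conserved by profiles which increase towards $L$. This is the origin of $\kappa$ and of the square root in \eqref{Dini}.

We work with the primitive of $u$; its inverse function was used for the Cauchy problem in \cite{CCM}. Comparison principles for the primitive are proved on the implicit Euler scheme, in the spirit of Barles and Souganidis \cite{BS}. The proof of \eqref{smoothmain} doubles the space variable, as in Andrews and Clutterbuck \cite{AC}. All our explicit barriers are built from the steady state computed in \cite[Proposition 4.2]{ACMS}. The hardest point is uniqueness when $\kappa=0$ and $\mu$ is infinite. There we show that the relative difference of two solutions shrinks by a certain factor at each of infinitely many scales, and that the product of these factors is zero.

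The paper is organized as follows. Section 2 recalls the results of \cite{ACMS} that we use and shows that entropy solutions are automatically bounded. Section 3 gives a pointwise comparison lemma for the elliptic problem. In Section 4 we transfer it to the semigroup and prove the regularizing effect. Section 5 constructs the initial trace and proves that \eqref{Dini} is necessary. Existence and uniqueness are proved in Section 6.

\section{Preliminaries}

Replacing $u$ by $u(\nu t/c^2,\nu x/c)$, and $\beta$ by $\beta/c$, we assume from now on that $\nu=c=1$. Then
$$\a(z,\xi)=z\,\psi(\xi/z)\quad\hbox{for }z>0,\qquad\psi(p)=\frac p{\sqrt{1+p^2}},$$
and $|\a(z,\xi)|\le z$, $\a(z,\xi)\xi\ge z|\xi|-z^2$. We write $L^p_+$ for the cone of non-negative functions in $L^p(]0,L[)$. The letter $C$ denotes a constant which may change from line to line.

\subsection{Entropy solutions}

Let $T_{a,b}(r)=\max(\min(b,r),a)$, and let $\mathcal T^+$ be the set of the functions $T_{a,b}-l$ with $0<a<b$ and $l\le a$. If all the functions $T_{a,b}(u)$ are in $BV$, then $u_x$ denotes the function which agrees on $[a<u<b]$ with the density of the absolutely continuous part of $D_xT_{a,b}(u)$. For $S_1\in\mathcal T^+$, $S_2=T_{a,b}-l\in\mathcal T^+$ and $w=T_{a,b}(u)$, consider the non-negative measure
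$$\h_{S_1}(u,DS_2(u))=S_1(w)\,\a(w,w_x)w_x\,dx+\Big|D^s_x\int_0^wrS_1(r)\,dr\Big| .$$
Following \cite[Definition 5.1]{ACMS}, an \emph{entropy solution in $Q_T$} is a function $u\in C([0,T];L^1_+)$ with $T_{a,b}(u)\in L^1_{loc,w}(0,T;BV(]0,L[))$ for all $0<a<b$ such that, with $\z=\a(u,u_x)$:
\begin{itemize}
\item[(a)] $u_t$ belongs to $[L^1(0,T;BV(]0,L[))]^*$ and satisfies the formula of integration by parts in time;
\item[(b)] $u_t=D_x\z$ in $\mathcal D'(Q_T)$, and Green's formula holds with the boundary values $\z(t,0)=-\beta$ and $\z(t,L)=-u(t,L_-)$;
\item[(c)] for $S_1,S_2\in\mathcal T^+$, $j(r)=\int_0^rS_1S_2$ and $0\le\eta\in\mathcal D(Q_T)$,
$$\int_{Q_T}\eta\,\big[\h_{S_1}(u,DS_2(u))+\h_{S_2}(u,DS_1(u))\big]\le\int_{Q_T}\big[j(u)\eta_t-S_1(u)S_2(u)\,\z\,\eta_x\big].$$
\end{itemize}
The two integration by parts formulas in (a) and (b) enter our arguments only through the next theorem.

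\begin{theorem}[{\cite[Theorems 3.2, 4.5 and 5.4]{ACMS}}]\label{known}
There is an accretive operator in $L^1(]0,L[)$ whose resolvents $\mathcal R_\lambda$, $\lambda>0$, and semigroup $T_\beta(t)$ act on $L^1_+$ and have the following properties.
\begin{itemize}
\item[(1)] If $f\in L^\infty_+$, then $v=\mathcal R_\lambda f\in L^\infty_+$, $T_{a,b}(v)\in BV(]0,L[)$ for all $0<a<b$, and $\z=\a(v,v')\in C([0,L])$. Moreover,
$$v-\lambda\z'=f,\qquad\z(0)=-\beta,\qquad\z(L)=-v(L_-),$$
\begin{equation}\label{entell}
\tfrac12\,|D^s(T_{a,b}(v)^2)|\le\z\,D^sT_{a,b}(v)\quad\hbox{as measures.}
\end{equation}
\item[(2)] $\|(T_\beta(t)u_0-T_\beta(t)\bar u_0)^+\|_1\le\|(u_0-\bar u_0)^+\|_1$ for $u_0,\bar u_0\in L^1_+$.
\item[(3)] If $u_0\in L^\infty_+$, then $T_\beta(t)u_0$ is the unique bounded entropy solution in $Q_T$ with $u(0)=u_0$.
\end{itemize}
\end{theorem}

By the Crandall--Liggett theorem \cite{CL}, $t\mapsto T_\beta(t)u_0$ is continuous in $L^1$ on $[0,\infty[$, and $\|\mathcal R_\lambda^nu_0-T_\beta(n\lambda)u_0\|_1\to0$ as $\lambda\to0$, uniformly for $n\lambda$ bounded.

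\subsection{Entropy solutions are bounded}

\begin{proposition}\label{bounded}
Every entropy solution in $Q_T$ is bounded.
\end{proposition}

\begin{proof}
Let $\mathcal M=\max_t\|u(t)\|_1$. Fix $\rho\in\mathcal D(]0,L[)$ with integral $1$. Any $g\in\mathcal D(Q_T)$ can be written as $g=\varphi_x+\rho(x)\int_0^Lg(t,x')\,dx'$, where $\varphi\in\mathcal D(Q_T)$ and $\int_0^T\|\varphi(t)\|_{BV}dt\le C\|g\|_{L^1(Q_T)}$. By (a), (b) and $|\z|\le u$,
$$\Big|\int_{Q_T}\z g\Big|\le|\langle u_t,\varphi\rangle|+\|\rho\|_\infty\mathcal M\|g\|_{L^1(Q_T)}\le K\|g\|_{L^1(Q_T)}$$
for some $K$. Hence $|\z|\le K$.

Let $a\ge\max(2,2K)$, $w=T_{a,2a}(u)$, $S_1=T_{1/2,3/2}-\frac12$ and $S_2=T_{a,2a}-a$. Then $S_1S_2=S_2$ and
$$\h_{S_1}(u,DS_2(u))\ge a|D_xw|-4a^2\,dx.$$
We bound the right hand side of (c) by averaging in time, as in \cite{ACMS}. Put $\z^\eps(t)=\frac1\eps\int_t^{t+\eps}\z$. Since $j$ is convex,
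$$j(u(t+\eps))-j(u(t))\ge S_2(u(t))\,(u(t+\eps)-u(t))=\eps\,S_2(u(t))\,\partial_x\z^\eps(t).$$
Multiplying by $-\eta/\eps$, integrating by parts in $x$ and letting $\eps\to0$, we get
$$\int_{Q_T}j(u)\eta_t\le\int_{Q_T}S_2(u)\,\z\,\eta_x+K\int_{Q_T}\eta\,|D_xw| .$$
Thus (c) gives $(a-K)|D_xw|\le4a^2\,dx\,dt$, and $w(t)$ is $8a$-Lipschitz for almost every $t$. If $\|u(t)\|_\infty>2a$ at such a time, then $u(t)>a$ on an interval of length $\min(L,1/8)$. This is impossible once $a\min(L,1/8)>\mathcal M$.
\end{proof}

So the definition of \cite{ACMS} can only accommodate bounded data, and it has to be localized in time.

\begin{definition}\label{defsol}
A function $u:\,]0,T]\to L^1_+$ is a \emph{solution} of \eqref{P} if $u(\tau+\cdot)$ is an entropy solution in $Q_{T-\tau}$ for every $\tau\in\,]0,T[$.
\end{definition}

By Proposition \ref{bounded} and Theorem \ref{known}, $u$ is a solution if and only if
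\begin{equation}\label{semigroup}
u(\tau)\in L^\infty_+\quad\hbox{and}\quad u(t)=T_\beta(t-\tau)u(\tau)\qquad\hbox{for }0<\tau\le t\le T .
\end{equation}

\subsection{The steady profile}

Differentiating \eqref{omega}, we find $\omega'=\omega/\sqrt{\omega^2-1}$, that is, $\a(\omega,\omega')=1$. With $r=\sqrt{\omega(s)^2-1}$ we have $s\ge r^3/(3\omega(s)^2)$ and $\omega(s)-1\le r^2/2$. Hence there is a constant $C_0$, fixed from now on, such that
\begin{equation}\label{omegabound}
1\le\omega(s)\le1+C_0s^{2/3}\qquad\hbox{for }0\le s\le L .
\end{equation}
For $y\ge0$ and $\ell>0$ we set
$$\sigma(y)=\int_0^y\omega(s)\,ds,\qquad\sigma_\ell(y)=\int_0^y\omega((\ell-s)^+)\,ds .$$
Note that $y\le\sigma_\ell(y)\le\omega(\ell)y$, and that $\sigma_\ell(y)=\sigma(\ell)-\sigma(\ell-y)$ for $y\le\ell$.

\section{The elliptic problem}

We use the distance $y=L-x$ to the absorbing end as space variable. The next definition gives a meaning to the relation $z=\a(-f',f'')$ when $f$ is only $C^1$.

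\begin{definition}
A \emph{profile} on a compact interval $I$ is a pair $(f,z)\in C^1(I)\times C(I)$ with $|z|\le-f'$ which has the following property. Let $p\in\R$, and let $I'\subset I$ be an open interval on which $f'<0$. Then $\log(-f')+py$ is non-increasing in $I'$ if $z>-f'\psi(p)$ in $I'$, and non-decreasing in $I'$ if $z<-f'\psi(p)$ in $I'$.
\end{definition}

If $(f,z)$ is a profile, so are its translates and the pairs $(A+Bf,Bz)$ with $A\in\R$, $B>0$. The property in the definition holds if $f$ is $C^2$ in the interior of $I$ and $z=\a(-f',f'')$. In particular, $(-\sigma,-1)$ is a profile on compact subintervals of $[0,\infty[$, and $(-\sigma_\ell,1)$ is a profile on $[0,\ell]$.

\begin{lemma}\label{resolvent}
Let $v$ and $\z$ be as in Theorem \ref{known}(1). Put $F(y)=\int_0^{L-y}v\,dx$ and $z(y)=\z(L-y)$. Then $(F,z)$ is a profile on $[0,L]$, with $z(0)=F'(0)$ and $z(L)=-\beta$.
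\end{lemma}

\begin{proof}
Let $a>0$ and $w=\max(v,a)$, which equals $T_{a,b}(v)$ for large $b$. Suppose that $w$ has a jump at $x_0$, with one-sided limits $w_\pm$. Then \eqref{entell} gives $|\z(x_0)|\ge\frac12(w_++w_-)$. On the other hand, $\z$ is continuous and $|\z|\le w$ a.e., so $|\z(x_0)|\le\min(w_+,w_-)$. This is a contradiction. Hence $w$ is continuous on $[0,L]$. Letting $a\to0$, we see that $v$ is continuous too, and $|\z|\le v$ everywhere.

In the open set $[v>0]$ the function $v$ is locally $BV$, and \eqref{entell} reads $v|D^sv|\le\z D^sv$. Suppose that $v>0$ and $\z>v\psi(p)$ in an interval. There $\z>-v$, so $D^sv\ge0$, and $v'/v>p$ a.e. Therefore $\log v-px$ is non-decreasing in $x$. The case $\z<v\psi(p)$ is symmetric. The boundary values are given by Theorem \ref{known}(1).
\end{proof}

\begin{lemma}\label{touch}
Let $(f,z)$ and $(g,\bar z)$ be profiles on $I$, and let $f-g$ have a local maximum at $y_0$. Suppose either that $y_0$ is an interior point, or that $y_0$ is the left endpoint of $I$ and $z(y_0)=f'(y_0)$. Then $z(y_0)\le\bar z(y_0)$.
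\end{lemma}

\begin{proof}
In the second case, $z(y_0)=f'(y_0)\le g'(y_0)\le\bar z(y_0)$. In the first case, $f'(y_0)=g'(y_0)$. If this number is zero, both $z$ and $\bar z$ vanish at $y_0$. Otherwise, assume that $z(y_0)>\bar z(y_0)$. Then there are $p_1>p_2$ such that $z>-f'\psi(p_1)$ and $\bar z<-g'\psi(p_2)$ near $y_0$. Thus $\log(f'/g')$ is strictly decreasing near $y_0$, and it vanishes at $y_0$. As $g'<0$, the function $(f-g)'$ changes sign from negative to positive at $y_0$. So $y_0$ is a strict local minimum, a contradiction.
\end{proof}

\section{Semigroup solution}

To a solution $u$ we associate its \emph{mass function}
$$m(t,y)=\beta(T-t)+\int_0^{L-y}u(t,x)\,dx,\qquad M(t)=m(t,0).$$
The function $m$ is non-increasing in $y$, and $m(t,L)=\beta(T-t)\ge0$. For a second solution $\bar u$ we write $\bar m$, $\bar M$.

Let $[t_1,t_2]\subset\,]0,T]$. We also allow $t_1=0$ when $u(t)=T_\beta(t)u_0$ with $u_0\in L^\infty_+$. For $N\in\mathbb N$, put $\lambda=(t_2-t_1)/N$, $t^n=t_1+n\lambda$ and
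$$m^n(y)=\beta(T-t^n)+\int_0^{L-y}\mathcal R_\lambda^nu(t_1)\,dx .$$
Then $m^n-m(t^n,\cdot)\to0$ uniformly as $N\to\infty$. By Lemma \ref{resolvent} and the resolvent equation, for $n\ge1$ there are profiles $(m^n,z^n)$ with
\begin{equation}\label{scheme}
m^n-m^{n-1}=\lambda z^n,\qquad z^n(0)=(m^n)'(0),\qquad z^n(L)=-\beta .
\end{equation}
In the limit, $|m_t|\le-m_y=u$ in the sense of distributions. So $m$ is Lipschitz on $[t_1,t_2]\times[0,L]$ and
\begin{equation}\label{speed}
t\mapsto m(t,y+t)\ \hbox{ is non-increasing},\qquad t\mapsto m(t,y-t)\ \hbox{ is non-decreasing.}
\end{equation}
Also, $M$ is non-increasing, because $z^n(0)\le0$.

We call a continuous function $f$ on a rectangle $[t_1,t_2]\times I$ a \emph{subsolution} if for each $N$ there are $f^0\in C(I)$ and profiles $(f^n,z^n)$ on $I$, $1\le n\le N$, such that
$$f^n-f(t^n,\cdot)=o(1),\qquad f^n-f^{n-1}\le\lambda(z^n+o(1)),$$
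uniformly as $N\to\infty$. \emph{Supersolutions} are defined by reversing the inequality. We shall use three examples.
\begin{itemize}
\item[(E1)] If $m$ is a mass function, $B>0$ and $\delta\ge0$, then $A+Bm(t,y+\delta)$ is both a subsolution and a supersolution.
\item[(E2)] If $k>0$, then $p+kt-k\sigma_\ell(y)$ is a subsolution for $0\le y\le\ell$.
\item[(E3)] If $h>0$ is continuous and non-increasing, and $G$ is Lipschitz with $G'\ge-h$, then $G(t)-h(t)\sigma(y)$ is a supersolution for $y\ge0$.
\end{itemize}
Here (E1) follows from \eqref{scheme}. In (E2) and (E3) we evaluate the function at $t^n$ and take $z^n=k$ and $z^n=-h(t^n)$, respectively. In (E3) the increment is at least $-\lambda h(t^{n-1})$.

\begin{lemma}\label{comparison}
Let $f$ be a subsolution and $g$ a supersolution on a rectangle $[t_1,t_2]\times I$ which contains
$$D=\{t_1\le t\le t_2,\ \gamma_1(t)\le y\le\gamma_2(t)\},$$
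where $\gamma_1<\gamma_2$ are continuous. Then $\max_D(f-g)$ is attained on
$$\{t=t_1\}\cup\{y=\gamma_1(t)\}\cup\{y=\gamma_2(t)\}.$$
If $\gamma_1\equiv0$ and $f$ is a mass function, it is attained on $\{t=t_1\}\cup\{y=\gamma_2(t)\}$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset D$ be the closed set in the conclusion. If the conclusion fails, then for small $\eps>0$ no maximum point of $f-g-\eps t$ in $D$ lies on $\Sigma$. Let $(f^n,z^n)$ and $(g^n,\bar z^n)$ be the approximating profiles; in the second case we take those of \eqref{scheme} for $f$. Let $(t^n,y)\in D$ maximize $f^n(y)-g^n(y)-\eps t^n$.

For large $N$ this point stays away from $\Sigma$. Hence $n\ge1$, $(t^{n-1},y)\in D$, and Lemma \ref{touch} gives $z^n(y)\le\bar z^n(y)$. Therefore
$$\eps\lambda\le(f^n-f^{n-1})(y)-(g^n-g^{n-1})(y)\le\lambda\,o(1),$$
which is absurd.
\end{proof}

Since $m(t,L)=\bar m(t,L)\ge0$, we obtain in particular that
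\begin{equation}\label{supcontr}
t\mapsto\max_y\,(m(t,y)-R\,\bar m(t,y))^+\quad\hbox{is non-increasing for every }R\ge1 .
\end{equation}

\begin{proposition}\label{smoothing}
For $u_0\in L^1_+$ and $t_0>0$,
$$\|T_\beta(t_0)u_0\|_\infty\le\omega(t_0)\Big(\frac{\|u_0\|_1}{t_0}+2\beta\Big).$$
In particular, $T_\beta(t)u_0$ is a solution of \eqref{P}.
\end{proposition}

\begin{proof}
By Theorem \ref{known}(2) we may assume that $u_0$ is bounded. We use the scheme \eqref{scheme} on $[0,t_0]$. Let $\mathcal M=\|u_0\|_1+\beta t_0$, so that $m^n(0)-m^n(L)\le\mathcal M$ for all $n\le N$. Let $h_n=\beta+\mathcal M/t^n$. We claim that
\begin{equation}\label{twopoint}
m^n(y)-m^n(y')\le h_n\,\sigma_{t_0}(y'-y)\qquad\hbox{for }0\le y\le y'\le L,\quad1\le n\le N .
\end{equation}

Let $n$ be the first index for which this fails. Let $y<y'$ maximize the difference of the two sides, and put $s=\sigma_{t_0}(y'-y)$. Since $h_ns<\mathcal M$, we have $y'-y\le s<t^n\le t_0$. Near $y$, the pair $(h_n\sigma_{t_0}(y'-\cdot),-h_n)$ is a profile, so $z^n(y)\le-h_n$ by Lemma \ref{touch}, also when $y=0$. If $y'<L$, the same lemma with the profile $(-h_n\sigma_{t_0}(\cdot-y),h_n)$ gives $z^n(y')\ge h_n$. If $y'=L$, then $z^n(y')=-\beta$. In either case $z^n(y)-z^n(y')\le-\mathcal M/t^n$, and so
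$$m^n(y)-m^n(y')\le m^{n-1}(y)-m^{n-1}(y')-\frac{\mathcal M}n .$$
If $s\ge t^{n-1}$, the right hand side is at most $\mathcal M(1-\frac1n)\le\mathcal Ms/t^n$. If $s<t^{n-1}$, then $n\ge2$, and by \eqref{twopoint} for $n-1$ it is at most
$$\beta s+\frac{\mathcal Ms}{t^{n-1}}-\frac{\mathcal M}n\le\beta s+\frac{\mathcal Ms}{t^{n-1}}\Big(1-\frac1n\Big)=h_ns .$$
Both cases contradict the choice of $y,y'$, and \eqref{twopoint} is proved.

Taking $n=N$, we get $\|\mathcal R^N_\lambda u_0\|_\infty\le\omega(t_0)h_N$, and we let $N\to\infty$. The last assertion follows from \eqref{semigroup}.
\end{proof}

\section{Initial traces}

In this section $u$ is an arbitrary solution. We prove part (i) of Theorem \ref{main}; boundedness for positive times is already contained in Proposition \ref{bounded}.

\subsection{The interior trace}

For $0<y<L$, \eqref{speed} allows us to define
$$m_0(y)=\lim_{t\to0}m(t,y+t)=\sup_tm(t,y+t).$$
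This number is finite, since $m(t,y+t)\le m(t,y-t)$ and the latter is non-decreasing in $t$. The function $m_0$ is non-increasing and lower semicontinuous, hence right continuous, and $m_0\ge\beta T$. We set $m_0=\beta T$ on $[L,\infty[$. Then there is a unique Radon measure $\mu\ge0$ on $[0,L[$ such that
\begin{equation}\label{m0}
m_0(y)=\beta T+\mu([0,L-y[)\qquad\hbox{for }y>0 .
\end{equation}
If $y+t<L$ and $s$ is small, \eqref{speed} gives $m(t,y)\ge m(s,y+t-s)\ge m(s,y+t+s)$. Therefore
\begin{equation}\label{cone}
m(t,y)\ge m_0(y+t)\ \hbox{ if }0\le y<L-t,\qquad m(t,y)\le m_0(y-t)\ \hbox{ if }t<y\le L .
\end{equation}
It follows that $m(t,y)\to m_0(y)$ at the continuity points of $m_0$ in $]0,L[$. Hence $\int u(t)\varphi\,dx\to\int\varphi\,d\mu$ for all $\varphi\in C_c([0,L[)$.

\subsection{The corner trace}

\begin{lemma}\label{lower}
Let $k>0$, $p\ge0$ and $0<t_0<T$, and put $\ell=t_0+p/k$. Assume that $\ell\le L$, that $m_0(y)\ge p-ky$ for all $y>0$, and that $M(t_0)=p+kt_0$. Then
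\begin{equation}\label{lowerbar}
m(t,y)\ge p+kt-k\,\omega(\ell)\,y\qquad\hbox{for }0<t\le t_0,\quad0\le y\le\ell .
\end{equation}
Moreover, $M'(t_0)\ge-k\,\omega(\ell)$ if this derivative exists.
\end{lemma}

\begin{proof}
Let $f=p+kt-k\sigma_\ell(y)$, as in (E2), and let $t\le t_0$. We have $f(t,0)\le M(t_0)\le M(t)$ and $f(t,\ell)\le p+kt_0-k\ell=0\le m(t,\ell)$. By \eqref{cone} and $m\ge\beta(T-t)$,
$$m(t_1,y)\ge m_0(y+t_1)-\beta t_1\ge f(t_1,y)-(2k+\beta)t_1 .$$
We apply Lemma \ref{comparison} on $[t_1,t_0]\times[0,\ell]$ and let $t_1\to0$. This gives $m\ge f$, and \eqref{lowerbar} follows. Finally, \eqref{speed} and \eqref{lowerbar} give $M(t_0+s)\ge m(t_0,s)\ge M(t_0)-k\omega(\ell)s$ for small $s>0$.
\end{proof}

\begin{lemma}\label{monotone}
Let $\tau\ge0$. If $\tau>0$, assume that $M(0_+)<\infty$ and that $m_0(y)\ge M(0_+)(1-y/\tau)$ for all $y>0$. Then
$$(t+\tau)\,M(t)\exp\big(\tfrac32C_0(t+\tau)^{2/3}\big)$$
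is non-decreasing for $0<t<\min(T,L-\tau)$.
\end{lemma}

\begin{proof}
Given $t_0$, take $k=M(t_0)/(t_0+\tau)$ and $p=k\tau\le M(0_+)$. Lemma \ref{lower} applies, with $\ell=t_0+\tau$. By \eqref{omegabound}, $M'(t_0)/M(t_0)\ge-\ell^{-1}-C_0\ell^{-1/3}$ for almost every $t_0$.
\end{proof}

The case $\tau=0$ shows that the limit
$$\kappa=\lim_{t\to0}tM(t)=\lim_{t\to0}t\|u(t)\|_1$$
exists and is finite. It also gives
\begin{equation}\label{quasi}
sM(s)\le2\,tM(t)\qquad\hbox{for }0<s\le t\hbox{ small.}
\end{equation}

\subsection{Necessity of condition (\ref{Dini})}

Given any Radon measure $\mu\ge0$ on $[0,L[$, define $m_0$ by \eqref{m0} and put
$$P(k)=\inf_{y>0}\,(m_0(y)+ky),\qquad k>0 .$$
The function $P$ is positive, concave and non-decreasing. As $k\to\infty$, $P(k)/k\to0$ and $P(k)\to m_0(0_+)\in\,]0,\infty]$.

\begin{lemma}\label{equiv}
Condition \eqref{Dini} is equivalent to $\int_1^\infty P'(k)k^{-1/2}dk<\infty$. It implies that $P(k)/\sqrt k\to0$ as $k\to\infty$.
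\end{lemma}

\begin{proof}
Let $s(k)=\sup\{y:m_0(y)>ky\}$. Then $m_0(y)\ge ks(k)$ for $y<s(k)$, and $m_0(s(k))\le ks(k)$. Hence $ks(k)\le P(k)\le2ks(k)$. By Fubini's theorem,
$$\int_1^\infty s(k)k^{-1/2}dk=2\int_0^\infty\big(\sqrt{m_0(y)/y}-1\big)^+dy .$$
So \eqref{Dini} is equivalent to $\int_1^\infty Pk^{-3/2}dk<\infty$. This implies the condition in the statement, because $P'\le P/k$. The converse follows by an integration by parts. Finally, $P(k)/\sqrt k\le\frac12\int_k^\infty P(r)r^{-3/2}dr$.
\end{proof}

Finite measures satisfy \eqref{Dini}. Suppose now that the trace $\mu$ of $u$ is infinite. Then $M(0_+)=\infty$ by \eqref{cone}. Hence, for large $k$, there is a unique $t(k)\in\,]0,T[$ such that
\begin{equation}\label{tk}
M(t(k))=P(k)+k\,t(k).
\end{equation}

\begin{proposition}\label{necessary}
Let $\mu$ be infinite. Then, for large $k$,
\begin{equation}\label{sizes}
t(k)+\frac{P(k)}k\le\frac C{\sqrt k}\qquad\hbox{and}\qquad\int_k^\infty P'(r)\,r^{-1/2}dr\le6\sqrt k\;t(k).
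\end{equation}
In particular, $\mu$ satisfies \eqref{Dini}.
\end{proposition}

\begin{proof}
Since $tM(t)$ is bounded, \eqref{tk} gives $kt(k)^2\le C$. By \eqref{cone}, $m_0(y)\le M(y)\le C/y$ for small $y$. Taking $y=k^{-1/2}$, we get $P(k)\le C\sqrt k$. This proves the first estimate.

Put $\eta=\omega(t(k)+P(k)/k)-1$, so that $\eta\le Ck^{-1/3}\le1$ for large $k$. The functions $M$ and $P$ are monotone and locally Lipschitz, so \eqref{tk} shows that $k\mapsto t(k)$ is decreasing and locally bi-Lipschitz. By Lemma \ref{lower} with $p=P(k)$, for almost every large $k$,
$$-t'(k)=\frac{P'(k)+t(k)}{k-M'(t(k))}\ge\frac{P'(k)+t(k)}{k(2+\eta)} .$$
Consequently $f(k)=\sqrt k\,t(k)$ satisfies
$$-f'\ge\frac{P'}{3\sqrt k}-\frac{\eta f}{4k}\ge\frac{P'}{3\sqrt k}-Ck^{-4/3}f .$$
Therefore $-(e^{3Ck^{-1/3}}f)'\ge P'/(3\sqrt k)$. Integrating over $[k,\infty[$, we obtain the second estimate. Condition \eqref{Dini} follows from Lemma \ref{equiv}.
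\end{proof}

\section{Existence and uniqueness of solutions of the parabolic problem}

Throughout this section $\mu$ satisfies \eqref{Dini}.

\subsection{An upper barrier}

We define
$$(A,\Pi)=(0,P)\ \hbox{ if $\mu$ is infinite},\qquad(A,\Pi)=(m_0(0_+),0)\ \hbox{ if $\mu$ is finite.}$$
In both cases
\begin{equation}\label{APi}
m_0(y)\le A+\Pi(k)\ \hbox{ for }y>\Pi(k)/k,\qquad\lim_{k\to\infty}(A+\Pi(k))=m_0(0_+).
\end{equation}
For $b>0$ and $k\ge1$ let
$$J(k)=\int_k^\infty\Pi'(r)\,r^{-1/2}dr,\qquad\Theta_b(k)=\frac{(1+k^{-1/4})(b+3J(k))}{\sqrt k},$$
and let $\theta(t)=t+2C_0t^{5/3}$. The function $\Theta_b$ is locally bi-Lipschitz and decreases to $0$. For small $t>0$ we define a decreasing function $h(t)$ by $\Theta_b(h(t))=\theta(t)$, and we set
$$G(t)=A+3\Pi(h(t))+h(t)\theta(t),\qquad\ell(t)=t+\frac{\Pi(h(t))}{h(t)},$$
$$g(t,y)=G(t)-h(t)\sigma(y).$$
The function $\ell$ is continuous and increasing. By Lemma \ref{equiv},
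\begin{equation}\label{asym}
t^2h(t)\to b^2\quad\hbox{and}\quad tG(t)\to b^2\qquad\hbox{as }t\to0 .
\end{equation}

\begin{lemma}\label{barrier}
Given $b_0>0$, there is $k_*\ge1$ with the following property. Let $0<b\le b_0$ and $t_b=\theta^{-1}(\Theta_b(k_*))$. Then $t_b<T$, and for $0<t\le t_b$
$$\ell(t)<L,\qquad G'(t)\ge-h(t)\ \hbox{ a.e.},\qquad g(t,\ell(t))\ge A+\Pi(h(t)).$$
In particular, $g$ is a supersolution of the type {\rm(E3)}.
\end{lemma}

\begin{proof}
Write $k=h(t)\ge k_*$ and $s=\Pi(k)/k$. We have $t\le\Theta_b(k)\le Ck^{-1/2}$, with $C$ independent of $b\le b_0$. For large $k_*$, therefore, $t<T$, $\ell=t+s<L$ and $2C_0s^{2/3}\le1$. By \eqref{omegabound},
$$\sigma(\ell)\le\ell+2C_0(t^{5/3}+s^{5/3})\le\theta(t)+2s,$$
which gives the last inequality.

Taking $k$ as the independent variable, we see that $G'\ge-h$ is equivalent to
\begin{equation}\label{ode}
-k\,\Theta_b'(k)\Big(1+\frac1{\theta'(t)}\Big)\ge\Theta_b(k)+3\Pi'(k).
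\end{equation}
From the definitions,
$$-k\,\Theta_b'\ge\Big(\frac12+\frac{k^{-1/4}}8\Big)\Theta_b+3\Pi',\qquad1+\frac1{\theta'(t)}\ge\max(1,\,2-Ck^{-1/3}).$$
For large $k$ we have $(\frac12+\frac18k^{-1/4})(2-Ck^{-1/3})\ge1$, and \eqref{ode} follows.
\end{proof}

\begin{proposition}\label{upper}
Let $u$ be a solution with initial trace $(\mu,\kappa)$, and let $\sqrt\kappa<b\le b_0$. Then $M\le G$ on $]0,t_b]$.
\end{proposition}

\begin{proof}
By \eqref{cone}, \eqref{APi} and Lemma \ref{barrier},
$$m(t,y)\le A+\Pi(h(t))\le g(t,\ell(t))\qquad\hbox{for }y>\ell(t).$$
By continuity this also holds for $y=\ell(t)$. By \eqref{asym} there is $\tau\in\,]0,t_b[$ such that $M\le G$ on $]0,\tau]$.

For small $\delta>0$, we compare $m(t,y+\delta)$ with $g(t,y)$ in $\{t_1\le t\le\tau,\ 0\le y\le\ell(t)\}$. The first function is below the second on both lateral sides. If $t_1<\delta/2$, then on the bottom
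$$m(t_1,y+\delta)-g(t_1,y)\le m_0(\delta/2)-A-\Pi(h(t_1)).$$
By \eqref{APi}, the upper limit of the right hand side as $t_1\to0$ is non-positive. We apply Lemma \ref{comparison}, let $t_1\to0$, and then let $\delta\to0$. This gives $m(\tau,\cdot)\le g(\tau,\cdot)$ on $[0,\ell(\tau)]$. The second part of Lemma \ref{comparison} extends the inequality to $\tau\le t\le t_b$.
\end{proof}

\begin{lemma}\label{kappazero}
Let $u$ be a solution with initial trace $(\mu,0)$. If $\mu$ is finite, then $M(0_+)=m_0(0_+)$. If $\mu$ is infinite and $W(k)=2P(k)+\sqrt k\,J(k)$, then for large $k$
\begin{equation}\label{twosided}
\frac{W(k)}{72}\le M\Big(\frac{J(k)}{\sqrt k}\Big)\le72\,W(k),\qquad M(t(k))\le6\,W(k).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{upper} with $b_0=1$, for all $k\ge k_*$ and $0<b\le1$,
$$M\big(\theta^{-1}(\Theta_b(k))\big)\le A+3\Pi(k)+k\,\Theta_b(k).$$
We fix $k$ and let $b\to0$. If $\mu$ is finite, then $\Theta_b(k)\to0$, and we get $M(0_+)\le A=m_0(0_+)$. The opposite inequality follows from \eqref{cone}.

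If $\mu$ is infinite, then $r_k=J(k)/\sqrt k$ is positive. Since $\theta^{-1}(s)\le s$ and $M$ is non-increasing, we get
$$M(6r_k)\le3P(k)+6\sqrt kJ(k)\le6W(k).$$
By \eqref{sizes}, $r_k/6\le t(k)$, and hence $M(r_k/6)\ge P(k)+kr_k/6\ge W(k)/6$. These two bounds and \eqref{quasi} give the first part of \eqref{twosided}. For the second part, if $t(k)\ge6r_k$ then $M(t(k))\le M(6r_k)$. Otherwise \eqref{tk} gives $M(t(k))\le P(k)+6kr_k$.
\end{proof}

\subsection{Uniqueness}

The speed of propagation allows us to compare two solutions to the right of a curve, although they may be singular at $t=0$.

\begin{lemma}\label{outer}
Let $u,\bar u$ be solutions with the same interior trace $\mu$. Let $R\ge1$, and let $\gamma:[0,t_0]\to[0,L[$ be continuous. If $m(t,\gamma(t))\le R\,\bar m(t,\gamma(t))$ for $0<t\le t_0$, then $m\le R\,\bar m$ in $\{0<t\le t_0,\ \gamma(t)\le y\le L\}$.
\end{lemma}

\begin{proof}
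For small $\delta>0$, we compare $m(t,y+\delta)$ with $R\bar m(t,y)$ for $\gamma(t)\le y\le L-\delta$. They are ordered on the left side by hypothesis, since $m$ is non-increasing in $y$. On the right side, $m(t,L)=\bar m(t,L)\le R\bar m(t,L-\delta)$. For $t<\delta/2$, \eqref{cone} gives
$$m(t,y+\delta)\le m_0(y+\delta-t)\le m_0(y+t)\le\bar m(t,y).$$
It remains to apply Lemma \ref{comparison} and let $\delta\to0$.
\end{proof}

\begin{theorem}\label{uniqueness}
Two solutions with the same initial trace $(\mu,\kappa)$ coincide.
\end{theorem}

\begin{proof}
By symmetry it suffices to prove that $m\le\bar m$. By Lemma \ref{outer} with $\gamma\equiv0$, and by \eqref{supcontr},
\begin{equation}\label{ratio}
m\le R\,\bar m\ \hbox{ on }\,]0,T]\times[0,L]\qquad\hbox{whenever }\ R\ge1\ \hbox{ and }\ R>\limsup_{t\to0}\frac{M(t)}{\bar M(t)} .
\end{equation}
If $\kappa>0$, then $M/\bar M\to1$ by the definition of $\kappa$. If $\kappa=0$ and $\mu$ is finite, the same holds by Lemma \ref{kappazero}. In these cases we are done.

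From now on $\kappa=0$ and $\mu$ is infinite. The function $J(k)/\sqrt k$ is positive and continuous, and it tends to $0$. So \eqref{twosided} and \eqref{ratio} give a finite $R_0$ with
\begin{equation}\label{R0}
m\le R_0\,\bar m .
\end{equation}
We fix $\eps\in\,]0,\frac14]$ and prove, in three steps, that $m\le(1+6\eps)\bar m$.

\smallskip
\noindent{\it Step 1. Choice of the scales.}
The infimum which defines $P(k)$ is attained, and its smallest minimizer is the right derivative $y(k)=P'(k_+)$. Let
$$q(k)=m_0(y(k))=P(k)-kP'(k_+).$$
The function $q$ is positive, non-decreasing and right continuous. It tends to infinity, because $y(k)\le P(k)/k\to0$. The derivative of $2P/\sqrt k+J$ is $-qk^{-3/2}$, and therefore
\begin{equation}\label{Wq}
W(k)=\sqrt k\int_k^\infty q(r)\,r^{-3/2}dr .
\end{equation}

Take $k_0$ large and define $k_{j+1}=\min\{k:q(k)\ge2q(k_j)\}$. Then $k_j$ increases to infinity. Let $s_j$ be the time given by \eqref{tk} for $\bar u$ and $k=k_j$, so that $s_j$ decreases to $0$. Put
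$$y_j=y(k_j),\quad q_j=q(k_j),\quad\ell_j=s_j+\frac{P(k_j)}{k_j}=\frac{\bar M(s_j)}{k_j},\quad d_j=\frac{q_j}{\bar M(s_j)}\le1 .$$

We claim that $\sum d_j=\infty$. Let $\alpha_j=q_j/\sqrt{k_j}$. Since $q_j\le2(q_j-q_{j-1})$,
$$\sum_{j\ge1}\alpha_j\le\sum_{j\ge1}(q_j-q_{j-1})\int_{k_j}^\infty r^{-3/2}dr\le\int_{k_1}^\infty q(r)\,r^{-3/2}dr<\infty .$$
On $[k_i,k_{i+1}[$ we have $q<2q_i$. Hence \eqref{twosided} and \eqref{Wq} give
$$\bar M(s_j)\le6W(k_j)\le24\sqrt{k_j}\sum_{i\ge j}\alpha_i,\qquad\hbox{that is,}\qquad d_j\ge\frac{\alpha_j}{24\sum_{i\ge j}\alpha_i}.$$
Thus $\sum_{j\ge n}d_j\ge1/24$ for every $n$, and the claim follows.

By \eqref{sizes}, $\ell_j\le Ck_j^{-1/2}$ and $q_j\le P(k_j)\le Ck_j^{1/2}$. So $\ell_j\le C/q_j\le C2^{-j}$, and $\sum\ell_j^{2/3}<\infty$. The indices with $\eps d_j<C_0\ell_j^{2/3}$ therefore contribute a finite amount to $\sum d_j$. We discard them and relabel. The remaining sequence satisfies $\ell_j<L$, $y_{j+1}\le y_j$, and
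\begin{equation}\label{good}
q_{j+1}\ge2q_j,\qquad C_0\ell_j^{2/3}\,\bar M(s_j)\le\eps q_j,\qquad\sum_jd_j=\infty .
\end{equation}

\smallskip
\noindent{\it Step 2. The two solutions are close along a family of lines.}
Let $0<t\le s_j$, so that $y_j+t\le\ell_j$. By \eqref{cone}, $m(t,y_j+t)\le q_j$. By Lemma \ref{lower} with $p=P(k_j)=q_j+k_jy_j$, and by \eqref{omegabound} and \eqref{good},
$$\bar m(t,y_j+t)\ge q_j-k_j(\omega(\ell_j)-1)(y_j+t)\ge(1-\eps)q_j .$$
Let $w=m-\bar m$. Since $(1-\eps)^{-1}\le1+2\eps$, Lemma \ref{outer} yields
\begin{equation}\label{out}
w\le2\eps\,\bar m\qquad\hbox{for }0<t\le s_j,\quad y\ge y_j+t .
\end{equation}
On the other side of the line we have $\bar m\ge\frac34q_j$, and so
\begin{equation}\label{in}
0<\bar m\le3\Big(\bar m-\frac{q_j}2\Big)\qquad\hbox{for }0<t\le s_j,\quad y\le y_j+t .
\end{equation}

\smallskip
\noindent{\it Step 3. Iteration.}
Let $\rho_j$ be the least number $\rho\ge6\eps$ such that
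$$w(s_j,y)\le\rho\Big(\bar m(s_j,y)-\frac{q_j}2\Big)\qquad\hbox{for }0\le y\le y_j+s_j .$$
By \eqref{R0} and \eqref{in}, the sequence $\rho_j$ is bounded. We claim that
\begin{equation}\label{recur}
\rho_j\le\rho:=\max\Big\{6\eps,\ \Big(1-\frac{d_{j+1}}4\Big)\rho_{j+1}\Big\}.
\end{equation}
To see this, we compare $m$ with the supersolution $\bar m+\rho(\bar m-q_j/2)$ in the region $\{s_{j+1}\le t\le s_j,\ 0\le y\le y_j+t\}$.

On the side $y=y_j+t$, \eqref{out} and \eqref{in} give $w\le6\eps(\bar m-q_j/2)$. The same inequality holds on the part $y\ge y_{j+1}+s_{j+1}$ of the bottom, by \eqref{out} for the index $j+1$ and \eqref{in} for the index $j$. On the rest of the bottom we use $q_{j+1}\ge2q_j$ and $\bar m\le\bar M(s_{j+1})$ to get
$$w\le\rho_{j+1}\Big(\bar m-\frac{q_{j+1}}2\Big)\le\rho_{j+1}\Big(\bar m-\frac{q_j}2-\frac{q_{j+1}}4\Big)\le\rho_{j+1}\Big(1-\frac{d_{j+1}}4\Big)\Big(\bar m-\frac{q_j}2\Big).$$
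The second part of Lemma \ref{comparison} now proves \eqref{recur}.

Iterating, we obtain $\rho_j\le\max\{6\eps,\ \rho_n\prod_{i=j+1}^n(1-d_i/4)\}$ for all $n>j$. By \eqref{good} the product tends to $0$ as $n\to\infty$. Hence $\rho_j=6\eps$ for every $j$. Together with \eqref{out}, this gives $m\le(1+6\eps)\bar m$ at time $s_j$, and by \eqref{supcontr} at all later times. Since $s_j\to0$ and $\eps$ is arbitrary, $m\le\bar m$.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{existence}
For every $\kappa\ge0$ there is a solution with initial trace $(\mu,\kappa)$.
\end{theorem}

\begin{proof}
\noindent{\it Step 1. Approximation.}
For large $n$ let
$$v_n(x)=n\,\mu\big(\,]x-\tfrac1n,x]\cap[0,L-\tfrac2n[\,\big).$$
This is a bounded function which vanishes for $x>L-\frac1n$. Put $a_n=\beta T+\|v_n\|_1=m_0(2/n)$. Choose $0<\tau_n\le1/n$ so small that $A+\Pi(1/\tau_n)\ge a_n$, and define
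\begin{equation}\label{approx}
u_{0,n}=v_n+\frac{\kappa}{\tau_n^2}\,\chi_{]L-\tau_n,L[},\qquad u_n(t)=T_\beta(t)u_{0,n}.
\end{equation}
The mass functions $m_n$ satisfy $m_n(0,y)\to m_0(y)$ for $0<y<L$. Moreover,
$$m_n(0,y)=a_n+\frac{\kappa(\tau_n-y)}{\tau_n^2}\ \hbox{ for }y\le\tau_n,\qquad m_n(0,y)\le\min(a_n,m_0(y))\ \hbox{ for }y\ge\tau_n .$$

\smallskip
\noindent{\it Step 2. Estimates of the mass.}
Lemma \ref{monotone} applies to $u_n$ with $\tau=\tau_n$. Since $\tau_nM_n(0)\ge\kappa$, it gives
\begin{equation}\label{Mlow}
(t+\tau_n)M_n(t)\exp\big(\tfrac32C_0(t+\tau_n)^{2/3}\big)\ge\kappa\qquad\hbox{for }0<t<\min(T,L-\tau_n).
\end{equation}

Now fix $b>\sqrt\kappa$. By \eqref{asym}, $h(\tau_n)\ge\max(\kappa\tau_n^{-2},\tau_n^{-1})$ for large $n$. We compare $m_n(t,y)$ with $g(t+\tau_n,y)$ for $0\le t\le t_b-\tau_n$ and $0\le y\le\ell(t+\tau_n)$. On the bottom, Lemma \ref{barrier} and $\sigma'\ge1$ give
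$$g(\tau_n,y)\ge A+\Pi(h(\tau_n))+h(\tau_n)(\ell(\tau_n)-y)\ge a_n+\frac{\kappa(\tau_n-y)^+}{\tau_n^2}\ge m_n(0,y).$$
On the right side, with $k=h(t+\tau_n)$, we use \eqref{speed}, \eqref{APi} and Lemma \ref{barrier} to get
$$m_n(t,y)\le m_n\Big(0,\tau_n+\frac{\Pi(k)}k\Big)\le A+\Pi(k)\le g(t+\tau_n,y).$$
Hence the second part of Lemma \ref{comparison} yields
\begin{equation}\label{Mup}
M_n(t)\le G(t+\tau_n)\qquad\hbox{for }0\le t\le t_b-\tau_n .
\end{equation}

\smallskip
\noindent{\it Step 3. Passage to the limit.}
By \eqref{Mup} and Proposition \ref{smoothing}, the functions $u_n$ are uniformly bounded on $[\tau,T]\times\,]0,L[$ for each $\tau>0$. So the $m_n$ are equi-Lipschitz on $[\tau,T]\times[0,L]$. A subsequence converges, uniformly on these sets, to a function $m$. Put $u(t,x)=-m_y(t,L-x)$. Then $u(t)\in L^\infty_+$, and $u_n(t)\rightharpoonup u(t)$ weakly$^*$ for every $t>0$.

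Fix $\tau>0$. By \eqref{supcontr} with $R=1$, the $m_n$ also converge for $t\ge\tau$ to the mass function of $T_\beta(t-\tau)u(\tau)$. Hence $u$ satisfies \eqref{semigroup} and is a solution.

The inequalities $m_n(0,y+t)\le m_n(t,y)\le m_n(0,y-t)$ pass to the limit for $t<y<L-t$. They show that the interior trace of $u$ is $\mu$. Finally, \eqref{Mlow}, \eqref{Mup} and \eqref{asym} give $\kappa\le\lim_{t\to0}tM(t)\le b^2$ for every $b>\sqrt\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) was proved in Section 5. Part (ii) consists of Theorems \ref{uniqueness} and \ref{existence}.

For (iii), we approximate both solutions as in \eqref{approx}, with the same numbers $\tau_n$. Since $\kappa\le\bar\kappa$, we have $\|(u_{0,n}-\bar u_{0,n})^+\|_1\le(\mu-\bar\mu)^+([0,L[)$. By Theorem \ref{known}(2), the same bound holds at time $t$. By uniqueness, the limits of the two approximations are $u$ and $\bar u$, and the bound is preserved under weak$^*$ convergence.

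For (iv), Lemma \ref{kappazero} gives $\|u(\tau)\|_1\to\mu([0,L[)$ as $\tau\to0$. We apply Proposition \ref{smoothing} to $u(\tau)$ and let $\tau\to0$. In the original variables, this is \eqref{smoothmain}. If $\mu=\delta_0$, then \eqref{cone} gives $\int_0^tu(t,x)\,dx\ge1$ for small $t$. Hence $\|u(t)\|_\infty\ge1/t$, which matches \eqref{smoothmain} as $t\to0$ because $\omega(0)=1$. Finally, if $u_0\in L^1_+$, then $T_\beta(t)u_0$ is a solution by Proposition \ref{smoothing}. It is continuous in $L^1$ up to $t=0$, so its initial trace is $(u_0\,dx,0)$. By (ii), it coincides with $u$.
\end{proof}

\end{document}
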